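\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem*{lemm*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{rema*}{Remark}
\newtheorem*{remas*}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\g}[1]{\mathfrak{#1}}

\begin{document}

\title{Almost split Kac-Moody groups over a valued field:\\ masures without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We build the ordered affine masure of every almost split Kac-Moody group over a field that is Henselian for a real valuation. Nothing is assumed about ramification or about the residue field. Over an arbitrary field with a real valuation, the masure exists exactly when the simple subgroups of relative rank one keep rank one over the Henselization, and it is then unique. The construction uses seminorms on highest and lowest weight modules. We also give a valuated root datum of Kac-Moody type that has no masure, which answers a question of C.~Charignon in the negative.
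\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Bruhat and Tits attach a building to a reductive group over a valued field in two steps. They put a valuation on its root datum, and they show that every valuated root datum has a building \cite{BT72,BT84}. For Kac-Moody groups the building is replaced by the masure (or hovel) of Gaussent and Rousseau \cite{GR08}, in which two points need not lie in a common apartment. Rousseau gave axioms for these spaces in \cite{Ro11}. In \cite[Th\'eor\`eme 5.16]{Ro16} he proved that every \emph{split} Kac-Moody group over a field with a real valuation acts on a thick ordered affine masure. H\'ebert later showed that two apartments meet in a finite intersection of half-apartments, and he simplified the axioms accordingly \cite{He20,He22}. His monograph \cite{He26} gives the most complete account of the split case.

For the \emph{almost split} groups of R\'emy \cite{Re02}, the masure has so far been obtained by Galois descent from the split one. Charignon \cite{Ch09} does this for a discrete valuation with perfect residue field. Rousseau \cite{Ro17} does it when the group becomes quasi-split over a tamely ramified extension. These hypotheses exclude rather simple groups. Let $K=\mathbb F_2(b)(\!(\varpi)\!)$ and let $D$ be the quaternion algebra given by $x^2+x=\varpi^{-1}$, $y^2=b$, $yxy^{-1}=x+1$. Adjoining $x$ to a tame extension of $K$ gives a totally ramified extension, in which the norm of a unit has square residue. So no tame extension splits $D$, and the loop group of $SL_2(D)$ is not covered.

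For reductive groups such hypotheses are known to be superfluous. Tits conjectured in \cite{Ti86} that completeness of the field is enough, and the proof was finished by M\"uhlherr, Struyve and Van Maldeghem \cite{MSV14,St14}. This does not settle the Kac-Moody case, because the second step of Bruhat and Tits is missing. Whether it can be carried out for every valuated root datum is a question of Charignon \cite[5.6]{Ch09}.

We solve both problems here. \emph{Every almost split Kac-Moody group over a Henselian field with a nontrivial real valuation acts strongly transitively on a thick ordered affine masure}, and the axioms hold in the strong form of H\'ebert (Theorem \ref{main}). For a field that is not Henselian we find the exact condition of existence, called (H) below (Theorem \ref{main} and Proposition \ref{nec}). It is empty for split groups, so the theorem of \cite{Ro16} is a special case. The masure is unique (Proposition \ref{uniq}). On the other hand, \emph{an abstract valuated root datum need not have a masure} (Proposition \ref{counter}).

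The first section collects the results we take as known: R\'emy's relative root datum and the existence theorem for reductive groups.

The second section contains the main idea. The lattices in highest weight modules used in \cite{GR08,Ro16} come from the split form over $\Z$. We use instead seminorms defined by the relative root groups and their valuations alone. Everything depends on one inequality for matrix coefficients. When the value group is dense, it follows from a commutation rule in rank one and the maximum principle for polynomials. In the third section we reduce discrete valuations to dense ones by a tame extension. This extension need not make the group quasi-split, and descent is needed only for reductive groups of rank at most one.

In the fourth section the masure is defined as a space of seminorms, in the spirit of Goldman and Iwahori \cite{GI63}. Its Busemann functions are visibly convex, which gives a short proof of the axioms. Neither the completed groups nor the masure of the split group are used. The appendix is devoted to the counterexample.

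\section{Almost split groups and their subgroups of rank one}\label{s1}

Let $K$ be a field with a nontrivial valuation $\omega:K^*\to\R$. We fix a separable closure $K_s$ and an extension of $\omega$ to it, and we put $|t|=e^{-\omega(t)}$. The Henselization of $K$ in $K_s$ is written $K^h$. The field $K$ is dense in $K^h$.

\subsection{The relative root datum}\label{datum}
The references are \cite[ch.~6, 11, 12]{Re02} and \cite[\S\S1, 2]{Ro17}.

\medskip
1) Let $\g G$ be an almost split Kac-Moody group over $K$. Over a finite Galois extension it becomes the split group of Tits attached to a root generating system $\mathcal S=(\mathbb M,Y,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$. We choose the standard Borel subgroups inside two opposite minimal parabolic $K$-subgroups. The common Levi factor $\g Z$ of the latter is a reductive $K$-group with anisotropic adjoint group. Let $I_0\subset I$ be its type. The Galois group acts on $I$ by the $*$-action, preserving $I_0$ and the Kac-Moody matrix $\mathbb M$.

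\medskip
2) Let $J$ be the set of Galois orbits $j\subset I\setminus I_0$ such that $I_0\cup j$ is of finite type. The Levi subgroup $\g M_j$ of type $I_0\cup j$ is a reductive $K$-group of semisimple $K$-rank one. Let $\g U_{\pm a_j}$ be the unipotent radicals of its two standard minimal parabolic $K$-subgroups. Let $\g H_j$ be the unique isotropic $K$-simple factor of its adjoint group. The groups $\g U_{\pm a_j}$ embed in $\g H_j$.

\medskip
3) The group $G=\g G(K)$ has a generating root datum $(G,(U_a)_{a\in\Phi},Z)$, with $Z=\g Z(K)$ and $U_{\pm a_j}=\g U_{\pm a_j}(K)$. The real root system $\Phi$ has basis $(a_j)_{j\in J}$ and may be non-reduced. Its Weyl group is $W^v=N/Z$, and we put $Q=\sum\Z a_j$, $Q^+=\sum\Z_{\ge0} a_j$.

A \emph{root element} is an element $u\ne1$ of some $U_a$. There are then unique $u',u''\in U_{-a}$ such that $m(u)=u'uu''$ lies in $N$, and $m(u')=m(u'')=m(u)=m(u^{-1})^{-1}$. Let $G'$ be the group generated by the root elements and $N'$ the group generated by the $m(u)$. Thus $G=G'Z$.

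Let $U^\pm$ be generated by the positive (resp.\ negative) root groups. Then $G=U^\pm NU^\pm$ and $ZU^+\cap ZU^-=Z$. For $i\neq j$ in $J$, $U_{a_i}$ commutes with $U_{-a_j}$. If $J'\subset J$ generates a finite subgroup $W^v(J')$ of $W^v$, the corresponding roots $\Phi(J')$ and $Z$ define a Levi subgroup $M(J')$. One has $U^+=U(J')\rtimes(U^+\cap M(J'))$, where $U(J')$ is normalized by $M(J')$.

\subsection{The condition (H)}\label{condH}
Except in \ref{nec} and in the appendix, we assume:
\[
\textrm{(H)}\qquad\textrm{for every $j\in J$, the group $\g H_j$ has rank one over $K^h$.}
\]
This is automatic if $K$ is Henselian, and also if $\g G$ is split.

\subsection{The vector space $V$}\label{space}

1) We take the simple roots $\alpha_i$ to be linearly independent. If they are not, we regard $G$ as a subgroup of the split group of a larger system in which they are \cite[1.3, 1.11]{Ro16}. Let
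\[
V=\{y\in Y\otimes\R\mid \alpha_i(y)=0\textrm{ for }i\in I_0,\ \ \alpha_i(y)=\alpha_{i'}(y)\textrm{ for }i,i'\in j\in J\}.
\]
We view $\Phi$ in $V^*$, with $a_j=\alpha_i|_V$ for $i\in j$. The $a_j$ are independent. We put $C=\{y\in V\mid a_j(y)>0\ \forall j\}$ and $V_0=\bigcap_j\ker a_j$.

The relative coroot $a_j^\vee$ is a $*$-invariant combination of the $\alpha_i^\vee$, $i\in I_0\cup j$. It spans the intersection of $V$ with the span of these coroots.

\medskip
2) For $z\in Z$, define $\nu(z)\in Y\otimes\R$ by $\alpha_i(\nu(z))=0$ for $i\in I_0$ and $\chi(\nu(z))=-\omega(\chi(z))$ for all characters $\chi$ of $\g Z$ over $K_s$. By (H), each $j\in J$ is a single orbit of $\mathrm{Gal}(K_s/K^h)$, and this group preserves $\omega$. Hence $\nu(Z)\subset V$. If $z$ lies in the group generated by $U_{a_j}$ and $U_{-a_j}$, then all characters of $\g M_j$ are trivial on $z$, so $\nu(z)\in\R a_j^\vee$.

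\medskip
3) Until Theorem \ref{main} we also assume that the simple coroots are independent. To arrange this, replace $\mathcal S$ by a central toric extension \cite[1.3, 1.12]{Ro16} and $G$, $Z$, $N$ by their inverse images. Unipotent radicals lift isomorphically, so the root datum lifts. The former space $V$ is the quotient of the new one by a subspace of $V_0$. We need no Galois action on the enlarged split group.

\medskip
The following theorem is the conjecture of Tits mentioned in the introduction.

\begin{theo}[\cite{BT72,BT84,MSV14,St14}]\label{tits}
Let $\g H$ be a connected semisimple group over a field $F$ that is complete for a real valuation $\omega$. The root datum of $\g H(F)$ has a valuation, in the sense of \cite[6.2.1]{BT72}, which is compatible with $\omega$. That is, an element $z$ of the centralizer of a maximal split torus acts on the apartment by the translation $\nu(z)$ such that $\chi(\nu(z))=-\omega(\chi(z))$ for all $F$-characters $\chi$ of this centralizer.
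\end{theo}

\begin{rema*}
A smooth variety over a Henselian field with a real valuation has a rational point as soon as it has one over the completion. Applying this to varieties of parabolic subgroups, we see that completing such a field does not change ranks. So the theorem holds for Henselian $F$, by restriction.
\end{rema*}

\subsection{Valuation of the simple root groups}\label{rank1}

1) For each $j\in J$ fix $u_j\in U_{a_j}\setminus\{1\}$ and put $m_j=m(u_j)$. For $b=\pm a_j$ and $u\in U_b\setminus\{1\}$, define $\varphi_b(u)\in\R$ by
\[
\nu\bigl(m(u)m_j^{-1}\bigr)=-\varphi_b(u)\,b^\vee ,
\]
and put $\varphi_b(1)=+\infty$. These functions are compatible with field extensions over which $\g H_j$ keeps rank one. By (H), they are the restrictions of the valuation of $\g H_j(K^h)$ given by Theorem \ref{tits}, normalized to vanish on $u_j$. Hence, by \cite[6.2, 6.3]{BT72}:

\begin{itemize}
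\item[(V1)] The sets $\{u\in U_b\mid\varphi_b(u)\ge k\}$ are subgroups.
\item[(V2)] $\varphi_b(zuz^{-1})=\varphi_b(u)-b(\nu(z))$ for $z\in Z$.
\item[(V3)] If $m(u)=u'uu''$, then $\varphi_{-b}(u')=\varphi_{-b}(u'')=-\varphi_b(u)$.
\item[(V4)] If $u\in U_b$, $u^-\in U_{-b}$ and $\varphi_b(u)+\varphi_{-b}(u^-)>0$, then $uu^-=u_1^-zu_1$, where $u_1\in U_b$ and $u_1^-\in U_{-b}$ have the same valuations as $u$ and $u^-$, and $z\in Z$ satisfies $\nu(z)=0$.
\end{itemize}
In (V4), the relation in $\g H_j$ gives $a_j(\nu(z))=0$, and $\nu(z)=0$ follows from \ref{space}.2.

\medskip
2) For $h\in\g H_j$, let $\Delta_j(h)$ be the determinant, in fixed $K$-bases, of the block of $\mathrm{Ad}(h)$ going from $\mathrm{Lie}\,\g U_{-a_j}$ to $\mathrm{Lie}\,\g U_{a_j}$. This regular function is invariant under left and right multiplication by $\g U_{-a_j}$. Let $\chi_j$ be the determinant of $\g Z$ acting on $\mathrm{Lie}\,\g U_{a_j}$. It restricts to $d_ja_j$ on the split torus, with $d_j>0$. For $u\in U_{a_j}\setminus\{1\}$ we get
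\begin{equation}\label{det}
\Delta_j(u)=\chi_j\bigl(m(u)m_j^{-1}\bigr)\Delta_j(u_j),\qquad\textrm{hence}\qquad
\omega\bigl(\Delta_j(u)/\Delta_j(u_j)\bigr)=2d_j\,\varphi_{a_j}(u).
\end{equation}
In particular $\varphi_{a_j}(u)\to+\infty$ when $u\to1$, and $\varphi_{a_j}$ has discrete values when $\omega$ has.

\section{Seminorms on highest weight modules}\label{s2}

\subsection{Modules and monomials}\label{mod}

1) Call a dominant weight $\lambda$ \emph{admissible} if $\lambda(\alpha_i^\vee)=0$ for all $i\in I_0$. Since the simple coroots are independent, the admissible weights span $V^*$. Let $L(\lambda)$ be the integrable module over $K_s$ with admissible highest weight $\lambda$ \cite[2.14, 3.7, 3.14]{Ro16}. We grade it by the restrictions of its weights to $V$.

The space of weight $\lambda$ is a line $K_sv$. Let $\delta$ be the coordinate along $v$. The group $U^+$ fixes $v$, the group $U^-$ fixes $\delta$, and $Z$ preserves the grading and acts on $v$ by the character $\lambda$. The element $m_j$ centralizes the center of $\g M_j$ and inverts $a_j^\vee$. So $N$ permutes the weight spaces through $W^v$.

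\medskip
2) For $b=\pm a_j$, an element $u\in U_b$ acts as a locally finite sum $\sum_{n\ge0}u^{[n]}$, where $u^{[n]}$ has degree $nb$ and $u^{[0]}=1$. For $t\in K^*$ put $u(t)=b^\vee(t)\,u\,b^\vee(t)^{-1}\in U_b$. Then
\[
u(t)=\sum_n t^{2n}u^{[n]},\qquad\varphi_b(u(t))=\varphi_b(u)+2\omega(t).
\]
A \emph{monomial} is an expression $\theta=g_1^{[n_1]}\cdots g_r^{[n_r]}$, with $r\ge0$, $g_l\in U_{b_l}\setminus\{1\}$ and $b_l\in\{\pm a_j\mid j\in J\}$. Its \emph{degree} is $\sum n_lb_l$ and its \emph{height} is $h(\theta)=\sum n_l\varphi_{b_l}(g_l)$.

Let $E_\lambda$ be the span of the vectors $\theta v$. It is a graded subspace with weights in $\lambda+Q$. It is stable under $G$, which is generated by $Z$ and the $U_{\pm a_j}$.

\medskip
3) After an exchange of signs, all that follows applies to the module of lowest weight $-\lambda$. We write $v_{\pm\lambda}$ and $E_{\pm\lambda}$ when both are in use.

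\begin{prop}\label{key}
For every monomial $\theta$, one has $|\delta(\theta v)|\le e^{-h(\theta)}$.
\end{prop}

We prove this now when $\omega(K^*)$ is dense, and in \ref{end} when it is discrete. Subsections \ref{norms} to \ref{fixed} are valid over any field for which the inequality is known.

\begin{lemm}\label{dense}
Proposition \ref{key} holds if $\omega(K^*)$ is dense in $\R$.
\end{lemm}

\begin{proof}
For $b=\pm a_j$ let $U_{b,+}=\{u\in U_b\mid\varphi_b(u)>0\}$. Let $\mathcal U^+$ (resp.\ $\mathcal U^-$) be generated by the $U_{a_j,+}$ (resp.\ the $U_{-a_j,+}$). All these groups are normalized by $Z_0=\ker\nu$.

An element of $U_{-a_j,+}$ commutes with $U_{a_i}$ for $i\ne j$, and it can be moved across an element of $U_{a_j,+}$ by (V4). Induction on the length of a word gives $\mathcal U^+U_{-a_j,+}\subset U_{-a_j,+}Z_0\,\mathcal U^+$. Therefore $\mathcal U^-Z_0\,\mathcal U^+$ contains the group generated by all the $U_{b,+}$. For $k=u^-zu^+$ in this set, $|\delta(kv)|=|\lambda(z)|=1$.

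Now let $\theta=g_1^{[n_1]}\cdots g_r^{[n_r]}$. Then $\delta(\theta v)$ is the coefficient of $t_1^{2n_1}\cdots t_r^{2n_r}$ in the polynomial
\[
P(t_1,\dots,t_r)=\delta\bigl(g_1(t_1)\cdots g_r(t_r)v\bigr).
\]
We have just seen that $|P(t)|=1$ whenever $t\in(K^*)^r$ and all the numbers $\varepsilon_l=\varphi_{b_l}(g_l)+2\omega(t_l)$ are positive. If $(\omega(t_l))_l$ avoids finitely many hyperplanes, the nonzero terms of $P(t)$ have distinct absolute values, so each has absolute value at most $1$. By density we may choose such $t$ with all $\varepsilon_l>0$ arbitrarily small. The inequality follows in the limit.
\end{proof}

\subsection{The seminorms}\label{norms}

1) For $w\in E_\lambda$ put
\[
\|w\|=\sup_\theta\ e^{h(\theta)}|\delta(\theta w)|,
\]
where $\theta$ runs over all monomials. Proposition \ref{key} says that $\|v\|=1$. By definition,
\begin{equation}\label{bound}
\|u^{[n]}w\|\le e^{-n\varphi_b(u)}\|w\|\qquad(u\in U_b\setminus\{1\},\ b=\pm a_j).
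\end{equation}
Hence $\|\cdot\|$ is finite on $E_\lambda$, and it is an ultrametric seminorm. Each linear form $\delta\circ\theta$ is supported on one weight space. So $\|w\|=\max_\mu\|w_\mu\|$, where the $w_\mu$ are the homogeneous components of $w$. For $y\in V$ we put
\[
\|w\|_y=\max_\mu\ e^{-\mu(y)}\|w_\mu\|.
\]

2) Let $b=\pm a_j$ and $u\in U_b$. If $b(y)+\varphi_b(u)\ge0$, then $u$ is an isometry of $\|\cdot\|_y$. This follows from \eqref{bound} applied to $u$ and $u^{-1}$.

\medskip
3) Let $z\in Z$ and let $w$ have weight $\mu$. Only monomials $\theta$ of degree $\lambda-\mu$ contribute to $\|w\|$. By (V2), $z\theta z^{-1}$ is then a monomial of height $h(\theta)-(\lambda-\mu)(\nu(z))$. Since $|\lambda(z)|=e^{\lambda(\nu(z))}$, we get $\|zw\|=e^{\mu(\nu(z))}\|w\|$. Thus
\[
\|zw\|_{y+\nu(z)}=\|w\|_y\qquad\textrm{for all }w\in E_\lambda,\ y\in V.
\]

\subsection{The apartment}\label{apart}

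1) Fix a finite set $\Lambda$ of admissible weights spanning $V^*$. The group $G$ acts on families $x$ of seminorms on the $E_\mu$, $\mu\in\pm\Lambda$, by $(gx)(w)=x(g^{-1}w)$. Let $\A$ be $V$ regarded as an affine space. We identify $y\in\A$ with the family $\|\cdot\|_y$. This is legitimate because $\|v_\mu\|_y=e^{-\mu(y)}$. We define
\[
\I=G\cdot\A ,
\]
and we call \emph{apartments} the subsets $g\A$, $g\in G$.

\medskip
2) By \ref{norms}.3, $z\in Z$ acts on $\A$ as the translation by $\nu(z)$. Let $b=\pm a_j$ and $u\in U_b\setminus\{1\}$. By (V3) and \ref{norms}.2, $m(u)$ fixes any point $y_0$ with $b(y_0)+\varphi_b(u)=0$. It also permutes the weight spaces by the reflection $s_j$. So for $w$ of weight $\mu$ and $\xi\in V$,
\[
\|m(u)w\|_{y_0+s_j\xi}=e^{-\mu(\xi)}\|m(u)w\|_{y_0}=\|w\|_{y_0+\xi}.
\]
Thus $m(u)$ acts on $\A$ as an affine reflection. It follows that $N$ stabilizes $\A$ and acts affinely on it, with linear part $W^v$.

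\medskip
3) Any root element $u\in U_a$ is conjugate under $N$ to an element of some $U_{a_j}$. So $m(u)$ is a reflection in a hyperplane $a+\varphi_a(u)=0$, which defines $\varphi_a(u)$ for all $a\in\Phi$. Moreover $u$ fixes
\[
D(u)=\{y\in\A\mid a(y)+\varphi_a(u)\ge0\}.
\]
It fixes no other point $y$ of $\A$. Otherwise $m(u)=u'uu''$ would fix $y$, since $D(u')=D(u'')$ is the half-space opposite to $D(u)$.

The sets $D(u)$ are the \emph{half-apartments} and their boundaries are the \emph{walls}. A finite intersection of half-apartments is called \emph{enclosed}. The group $N'$ induces the affine Weyl group $W$ generated by the reflections in the walls. The origin is fixed by the $m_j$, so it is a special point.

\begin{lemm}\label{fixed}
a) The set of points of $\A$ fixed by an element $g\in G$ is closed and convex. If $g\in U^\pm$, this set is nonempty and stable under translation by $\pm\overline C$.

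b) The family $(\varphi_a)_{a\in\Phi}$ is a valuation of the root datum.
\end{lemm}

\begin{proof}
a) Let $g_\beta$ be the component of degree $\beta$ of $g$. Then $\|gw\|_y\le\|w\|_y$ holds for all $w$ if and only if
\begin{equation}\label{crit}
\|g_\beta w\|\le e^{\beta(y)}\|w\|\qquad\textrm{for all $\beta$ and all homogeneous $w$.}
\end{equation}
So the fixed set is defined by the conditions \eqref{crit} for $g$ and $g^{-1}$ in all the modules, and it is closed and convex. If $g\in U^+$, only degrees $\beta\in Q^+$ occur, which gives the stability under $\overline C$. Such a $g$ is a product of finitely many positive root elements, so it fixes $y+t\xi$ for $y\in\A$, $\xi\in C$ and $t$ large. The case of $U^-$ is symmetric.

b) Consider the commutator axiom for a prenilpotent pair of non-proportional roots $a,b$. All other axioms follow from the case of rank one and from the equality $nD(u)=D(nun^{-1})$ for $n\in N$.

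Let $u\in U_a$ and $\tilde u\in U_b$ have valuations at least $k$ and $l$. Choose $y$ with $a(y)+k=b(y)+l=0$. The commutator $g=[u,\tilde u]$ fixes $y$. Write $g=g_1\cdots g_r$ with $g_s\in U_{c_s}$, where the roots $c_s=p_sa+q_sb$ have strictly increasing slopes $q_s/p_s$. The components of $g^{\pm1}$ with degree in $\R_{\ge0}c_1$ are those of $g_1^{\pm1}$. By \eqref{crit}, $g_1$ fixes $y$. By induction every $g_s$ fixes $y$. This means that $\varphi_{c_s}(g_s)\ge p_sk+q_sl$, as required.
\end{proof}

\section{Discrete valuations}\label{s3}

In this section $\omega(K^*)$ is discrete and $p$ is the residue characteristic. The next lemma is a form of tame descent, a method due to Rousseau \cite{Ro77} (see also \cite{Pr20}). We give a proof because our groups need not be quasi-split over any tame extension.

\begin{lemm}\label{tame}
Let $K$ be Henselian and $K'/K$ a finite Galois extension with group $\Gamma$. Let $\g H$ be a semisimple $K$-group and $\B$ its Bruhat-Tits building over $K'$. Assume that $p>0$ and $|\Gamma|$ is prime to $p$, or that $p=0$ and $\g H$ splits over $K'$.

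a) Every nontrivial segment of $\B^\Gamma$ extends to a ray of $\B^\Gamma$.

b) If $\g H$ is anisotropic over $K$, then $\B^\Gamma$ is a point.

c) If $\g H$ has $K$-rank one, then $\B^\Gamma$ is a tree. Two opposite minimal parabolic $K$-subgroups define two of its ends, joined by a line $\ell$. A $K$-rational element $u\ne1$ of either unipotent radical fixes the point of $\ell$ fixed by $m(u)$.
\end{lemm}

\begin{proof}
Completing the two fields changes neither $\Gamma$, nor $\B$, nor the ranks, so we assume them complete. Then $\B$ is a complete CAT(0) space whose boundary is the spherical building of $\g H$ over $K'$. The set $\B^\Gamma$ is closed and convex. It is nonempty by the Bruhat-Tits fixed point lemma.

a) By completeness it suffices to prolong a segment of $\B^\Gamma$ a little beyond its endpoint $q$. Let $\zeta$ be the direction of the segment, seen from $q$. Up to a join with a sphere, the space of directions at $q$ is the spherical building of the residual root datum \cite[6.4.23, 7.2.7]{BT72}.

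Let $R$ be the unipotent radical of the stabilizer of $\zeta$, viewed as a group of automorphisms of this building. In an apartment containing $\zeta$, it is generated by the images of the root elements that fix $q$ and whose root is positive on $\zeta$. It is nilpotent, normalized by $\Gamma$, and transitive on the directions opposite to $\zeta$.

Suppose $p>0$. For a root element $u$ we have $u^{p^n}\to1$, so the valuation of $u^{p^n}$ tends to infinity by \ref{rank1}.2. Thus $R$ is nilpotent and generated by elements of $p$-power order. It is therefore a locally finite $p$-group. Choose $\zeta'$ opposite to $\zeta$, and $r_\gamma\in R$ with $\gamma\zeta'=r_\gamma\zeta'$ for $\gamma\in\Gamma$. The $\Gamma$-conjugates of the $r_\gamma$ generate a finite $p$-group, whose orbit through $\zeta'$ is $\Gamma$-stable. By Glauberman's lemma on coprime actions \cite[3.24]{Is08}, $\Gamma$ fixes a point of this orbit.

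Suppose $p=0$. Then $R$ is the group of points of a unipotent group in characteristic $0$, and it is simply transitive on the opposite directions. The quotients of its lower central series are uniquely divisible, so $H^1(\Gamma,R)$ is trivial. Again $\Gamma$ fixes a direction opposite to $\zeta$.

Two segments with the same direction at $q$ have a common initial part. So this fixed direction is that of a fixed segment, which prolongs the given one.

b) A ray of $\B^\Gamma$ would define a proper parabolic $K$-subgroup.

c) The points of the boundary fixed by $\Gamma$ now form a single orbit of $\g H(K)$. By a), all fixed directions at a point $q\in\B^\Gamma$ have the same type, so only finitely many angles occur between them. If two of them made an angle in $]0,\pi[$, the arc joining them would be fixed and would give infinitely many angles. So distinct fixed directions are opposite, and $\B^\Gamma$ is a tree.

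Let $\pm\infty$ be the ends of $\ell$, with $u$ in the unipotent radical attached to $+\infty$. Let $q$ be the center of the tripod with ends $+\infty$, $-\infty$, $u(-\infty)$. The element $u$ fixes a half-line of $\ell$ ending at $+\infty$, so it fixes $\ell\cap u\ell=[q,+\infty)$. Then $q$ is also the center of the tripod $+\infty$, $-\infty$, $u^{-1}(-\infty)$.

Since $m(u)=u'uu''$ exchanges $+\infty$ and $-\infty$, we have $u'^{-1}(+\infty)=u(-\infty)$ and $u''(+\infty)=u^{-1}(-\infty)$. The same argument shows that $u'$ and $u''$ fix $q$. Hence $q$ is the fixed point of $m(u)$ on $\ell$.
\end{proof}

\subsection{End of the proof of Proposition \ref{key}}\label{end}

1) By (H), each $j\in J$ is still an orbit over $K^h$, with the same group $\g H_j$. So a monomial over $K$ is a monomial of the same height over $K^h$, and we may assume that $K$ is Henselian. We are free to change the maximal torus and the Borel subgroup of $\g Z$, since this affects neither $v$, nor $\delta$, nor the operators $u^{[n]}$.

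\medskip
2) If $p=0$, let $K_\infty=K_s$ and let $K'$ be a finite Galois extension splitting $\g G$.

If $p>0$, fix a uniformizer $\varpi$ and a prime $r\neq p$. Let $K_n$ be the splitting field of $X^{e_n}-\varpi$, where $e_n=p^{r^n}-1$. Its degree divides $r^ne_n$, so it is prime to $p$. The $K_n$ increase, and we let $K_\infty$ be their union. For $n$ large, the type of the minimal parabolic subgroups and the image of the $*$-action are the same over $K_n$ and over $K_\infty$. We take $K'=K_n$ for such an $n$.

In both cases $K_\infty$ is Henselian with dense value group, and monomials over $K'$ are monomials over $K_\infty$. By Lemma \ref{dense}, Proposition \ref{key} holds over $K'$. We thus have an apartment $\A'$ for $\g G(K')$ and seminorms $\|\cdot\|'_y$, $y\in\A'$, on a graded subspace of $L(\lambda)$ containing $E_\lambda$. Put $\Gamma=\mathrm{Gal}(K'/K)$.

\medskip
3) By Lemma \ref{tame}b, $\Gamma$ has a unique fixed point $o$ in the building $\B_0$ of the adjoint group of $\g Z$ over $K'$. We choose the standard maximal $K'$-split torus in $\g Z$ so that its apartment in $\B_0$ contains $o$.

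For $j\in J$, let $\B_j$ be the building of the adjoint group of $\g M_j$ over $K'$. Its standard apartment $\A'_j$ is a quotient of $\A'$. The simple $K'$-roots coming from $I_0\cup j$ are coordinates on $\A'_j$.

Let $\ell_j\subset\B_j^\Gamma$ be the line given by Lemma \ref{tame}c. The union of the lines of $\B_j$ parallel to $\ell_j$ is the product of $\B_0$ and a Euclidean space \cite[7.6]{BT72}. This decomposition is $\Gamma$-equivariant, and $Z$ acts on the second factor through $\nu$. Hence $\ell_j$ lies above $o$. It is contained in $\A'_j$ and has direction $a_j^\vee$.

Let $q_j\in\ell_j$ be the point fixed by $m_j$. All the $q_j$ lie above $o$, so they have the same coordinates for the roots coming from $I_0$. The simple $K'$-roots are independent. There is therefore a point $y_0\in\A'$ that maps to $q_j$ for every $j\in J$.

\medskip
4) Let $b=\pm a_j$ and $u\in U_b\setminus\{1\}$. Put $y=y_0-\frac12\varphi_b(u)b^\vee$. By the definition of $\varphi_b$, the image of $y$ in $\B_j$ is the point of $\ell_j$ fixed by $m(u)$. By Lemma \ref{tame}c, $u$ fixes this point. An element of a standard maximal unipotent subgroup that fixes a point of the apartment is a product of root elements fixing that point \cite[6.4.9, 7.1.8]{BT72}. So $u$ is an isometry of $\|\cdot\|'_y$, by \ref{apart}.3 over $K'$.

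If $w$ is homogeneous for $b^\vee$, then $u^{[n]}w$ is a homogeneous component of $uw$. Hence $\|u^{[n]}w\|'_y\le\|w\|'_y$. As $u^{[n]}$ raises the degree for $b^\vee$ by $2n$, this reads
\[
\|u^{[n]}w\|'_{y_0}\le e^{-n\varphi_b(u)}\|w\|'_{y_0}.
\]
The same inequality follows for every $w$. For any monomial $\theta$ over $K$ we conclude that
\[
|\delta(\theta v)|\,\|v\|'_{y_0}\le\|\theta v\|'_{y_0}\le e^{-h(\theta)}\|v\|'_{y_0}.
\]
Since $\|v\|'_{y_0}>0$, Proposition \ref{key} is proved.\qed

\section{The ordered affine masure}\label{s4}

Given a finite set $\mathcal H$ of walls, a \emph{cell} is a nonempty set obtained by choosing one of the two half-apartments bounded by each wall of $\mathcal H$ and intersecting them. A filter on $\A$ is \emph{narrow} if, for each wall, it is contained in one of the two half-apartments bounded by that wall. A narrow filter lies in a cell of every $\mathcal H$. For a subset or filter $P$, let $U_P$ be the group generated by the root elements $u$ with $P\subset D(u)$.

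The first lemma is the Iwasawa decomposition, with its usual proof (cf.\ \cite[7.3.1]{BT72}, \cite{GR08}). It also applies to the groups $M(J')$.

\begin{lemm}\label{iwa}
Let $g\in G'$. There is a finite set of walls such that, for each of its cells $P$, the element $g$ lies in $U^+N'U_P$ and in $U^-N'U_P$.
\end{lemm}

\begin{proof}
By symmetry it suffices to treat $U^+$. As a monoid, $G'$ is generated by $U^+$ and the elements $m=m(u_0)$, $u_0\in U_{a_j}\setminus\{1\}$. So assume $g=unk$ with $u\in U^+$, $n\in N'$, $k\in U_P$, and consider $mg$.

Write $u=u_1u_2$ with $u_1\in U(\{j\})$ and $u_2\in U_{a_j}$. Then $mg\in U^+mu_2nk$, and we may assume $u_2\ne1$. Subdivide $P$ along the wall of $n^{-1}D(u_2)$. If $nP\subset D(u_2)$, then $n^{-1}u_2n\in U_P$ and we are done. If $nP$ lies in the opposite half-apartment, write $u_2=u_2'^{-1}m(u_2)u_2''^{-1}$. Then $mu_2'm^{-1}\in U^+$ and $n^{-1}u_2''n\in U_P$, and we are done again.
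\end{proof}

\subsection{Retractions}\label{retr}

1) By Lemma \ref{iwa}, any $x\in\I$ can be written $uy$ with $u\in U^\pm$ and $y\in\A$. Then $x(v_{\pm\lambda})=e^{\mp\lambda(y)}$ for $\lambda\in\Lambda$. So $y$ depends only on $x$ and on the sign, and we write $y=\rho_\pm(x)$. Together with Lemma \ref{fixed}a, this gives the following property for every $\xi\in C$:
\[
\textrm{(R)}\qquad\textrm{if $u\in U^\pm$, $y\in\A$ and $uy\in\A$, then $u$ fixes $y\pm\R_{\ge0}\,\xi$.}
\]

2) More generally, let $\mathcal J$ be a $G$-set that contains $\A$ as an $N$-subset. We say that $\mathcal J$ \emph{extends} $\A$ if $\mathcal J=G\A$ and each root element $u$ fixes $D(u)$. If moreover (R) holds in $\mathcal J$ for some $\xi\in C$, then the retractions $\rho_\pm:\mathcal J\to\A$ are well defined.

\begin{lemm*}
In such a set, an element $u\in U^+$ fixes $y\in\A$ if and only if $\rho_-(u(y+t\xi))=y+t\xi$ for all $t\ge0$.
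\end{lemm*}

\begin{proof}
The condition is necessary by (R). Conversely, assume it and put $y_t=y+t\xi$. The element $u$ fixes $y_T$ for $T$ large. By Lemma \ref{iwa}, cut $[0,T]$ into finitely many intervals $[t_0,t_1]$ on which $uy_t=u^-ny_t$, with $u^-\in U^-$ and $n\in N'$ independent of $t$. By hypothesis $ny_t=y_t$ on this interval. If $u$ fixes $y_{t_1}$, then so does $u^-$. By (R), $u^-$ fixes $y_t$ for $t\le t_1$, so $u$ fixes $y_{t_0}$. We conclude by descending induction.
\end{proof}

Detecting $\A$ by comparing the two retractions is an idea of H\'ebert \cite{He22}, who studies folded paths for this purpose. Here the seminorms provide the convexity directly.

\begin{lemm}\label{convex}
For $x\in\I$ and $\mu\in\pm\Lambda$, put $B_\mu(x)=\log x(v_\mu)$. Let $f=\sum_{\mu\in\pm\Lambda}B_\mu$.

a) For $g\in G$, each function $y\mapsto B_\mu(gy)$ is convex on $\A$.

b) One has $f\ge0$, and $f(x)=0$ if and only if $x\in\A$.
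\end{lemm}

\begin{proof}
a) The function $\log\|g^{-1}v_\mu\|_y$ is a maximum of finitely many affine functions of $y$.

b) Let $x=uy$ with $u\in U^+$. For $\lambda\in\Lambda$, the component of weight $-\lambda$ of $u^{-1}v_{-\lambda}$ is $v_{-\lambda}$. So $B_{-\lambda}(x)\ge\lambda(y)$, that is,
\[
B_\lambda(x)+B_{-\lambda}(x)=\lambda\bigl(\rho_-(x)-\rho_+(x)\bigr)\ge0.
\]
Thus $f\ge0$. Since $\Lambda$ spans $V^*$, $f(x)=0$ if and only if $\rho_+(x)=\rho_-(x)$. In particular $f$ vanishes on $\A$.

Suppose $f(x)=0$ and let $\xi\in C$. The function $t\mapsto f(u(y+t\xi))$ is convex and nonnegative. It vanishes at $t=0$ and for $t$ large, hence for all $t\ge0$. So $\rho_-(u(y+t\xi))=y+t\xi$ for $t\ge0$. By the lemma in \ref{retr}, $x=y\in\A$.
\end{proof}

\begin{prop}\label{inter}
Let $g\in G'$. The set $\Omega=\{y\in\A\mid gy\in\A\}$ is enclosed, and there is $n\in N'$ such that $gy=ny$ for all $y\in\Omega$.
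\end{prop}

\begin{proof}
We may assume $\Omega\ne\emptyset$. By Lemma \ref{convex}, $\Omega$ is the zero set of the nonnegative convex function $f\circ g$, so it is convex. Take a finite set $\mathcal H$ of walls as in Lemma \ref{iwa}. On a cell $P$ we have $\rho_\pm(gy)=n_P^\pm y$ with $n_P^\pm\in N'$. So $f\circ g$ is affine and nonnegative on $P$, and $\Omega\cap P$ is empty or a face of the polyhedron $P$.

Thus $\Omega$ is a convex union of finitely many faces of the arrangement $\mathcal H$. Its affine span is an intersection of walls of $\mathcal H$. Within this span it is a polyhedron whose faces of codimension one are cut out by walls of $\mathcal H$. Hence $\Omega$ is enclosed.

On $\Omega$ the convex functions $B_\lambda\circ g$ and $B_{-\lambda}\circ g$ have sum zero, so they are affine. Therefore $y\mapsto gy$ is an affine map $\Omega\to\A$. Choose $P$ such that $\Omega\cap P$ has the dimension of $\Omega$. This affine map agrees with $n_P^+$ on $\Omega\cap P$, hence on $\Omega$.
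\end{proof}

\subsection{Chimneys}\label{chim}

For $J'\subset J$, let $F(J')$ be the set of $y\in V$ with $a_j(y)=0$ for $j\in J'$ and $a_j(y)>0$ for $j\notin J'$. The \emph{vectorial faces} are the cones $\pm\sigma F(J')$, $\sigma\in W^v$. Such a face is \emph{spherical} if $W^v(J')$ is finite.

Given $y_0\in\A$ and vectorial faces $F_0$, $F_1$, let $\F(y_0,F_0,F_1)$ be the filter generated by the sets
\[
\bigl(O\cap(y_0+F_0)\bigr)+\xi+F_1,\qquad O\textrm{ a neighborhood of }y_0,\quad\xi\in F_1 .
\]
It is narrow, because a root has constant sign on a vectorial face. The germs of chimneys of \cite{Ro11} and \cite[\S5]{Ro16} are obtained from these filters by taking enclosures. They are \emph{splayed} when $F_1$ is spherical, and the closed facets correspond to $F_1=V_0$. An enclosed set containing $\F(y_0,F_0,F_1)$ contains the corresponding germ.

\begin{prop*}
Let $\F_1=\F(y_0,F_0,F_1)$ with $F_1$ spherical. Let $\F_2$ be a narrow filter and $g\in G$. Some apartment contains both $\F_1$ and $g\F_2$.
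\end{prop*}

\begin{proof}
Using the action of $N$ and the symmetry of signs, we may assume $F_1=F(J')$. By Lemma \ref{iwa}, $g\F_2=u\F_3$ with $u\in U^+$ and $\F_3$ a narrow filter on $\A$. Write $u=u_1m$ with $u_1\in U(J')$ and $m\in U^+\cap M(J')$.

\smallskip
a) \emph{The element $u_1$ fixes $\F_1$.} It lies in $\sigma U^+\sigma^{-1}$ for every $\sigma\in W^v(J')$. By Lemma \ref{fixed}a, its fixed set in $\A$ is nonempty, closed and convex, and the recession cone of this set contains all the $\sigma\overline C$. As $W^v(J')$ is finite, the union of these cones is a neighborhood of $F_1$. So for $O$ bounded and $\xi\in F_1$, the element $u_1$ fixes $O+t\xi+F_1$ when $t$ is large.

\smallskip
b) \emph{One has $m=k\,n\,k'$ with $k\in U_{\F_1}$, $n\in N'$ and $k'\in U_{\F_3}$.} By Lemma \ref{fixed}b, $M(J')$ has a valuated root datum with finite root system. Let $\B$ be its Bruhat-Tits building. Its standard apartment $A_0$ is a quotient of $\A$.

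For each of the finitely many chambers $c$ of $\Phi(J')$, Lemma \ref{iwa} gives $m^{-1}=u_cn_ck_c$. Here $u_c$ is in the maximal unipotent subgroup of $M(J')$ defined by $c$, $n_c\in N'\cap M(J')$, and $k_c$ is a product of root elements of $M(J')$ whose half-apartments contain $\F_1$. The roots of $\Phi(J')$ vanish on $F_1$, so $k_c$ fixes the image $\overline y_0$ of $y_0$ in $A_0$. Hence the point $x=m^{-1}\overline y_0$ of $\B$ lies in $u_cA_0$ for every $c$.

The set $\Omega_c=A_0\cap u_cA_0$ is the fixed set of $u_c$ in $A_0$. If $u_c$ is written as a product of root elements in a fixed order, $\Omega_c$ is the intersection of their half-apartments \cite[6.4.9, 7.1.8]{BT72}.

We claim that the $\Omega_c$ cover $A_0$. Let $y\in A_0$. Every direction at $y$ in $\B$ has an opposite direction in $A_0$. So the geodesic $[x,y]$ can be prolonged, inside $A_0$, to a ray. The direction of this ray lies in the closure of some chamber $c$. The apartment $u_cA_0$ contains $x$ and a sector of $A_0$ of direction $c$. It therefore contains the whole ray, and $y\in\Omega_c$.

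Now $\F_3$ lies in a cell for the finitely many walls involved. A point of the relative interior of this cell maps into some $\Omega_c$, and then so does the whole cell. For this $c$ we have $u_c\in U_{\F_3}$, and $m=k_c^{-1}n_c^{-1}u_c^{-1}$ is the required decomposition.

\smallskip
c) The apartment $u_1k\A$ contains $\F_1$ by a) and b). It also contains $u_1kn\F_3=g\F_2$.
\end{proof}

We now return to the original group, whose simple coroots may be dependent. We also allow $\A$ to be the quotient of $V$ by any subspace $V_{00}$ of $V_0$. This includes $Y\otimes\R$ in the split case, as well as the essential apartment $V/V_0$.

\begin{theo}\label{main}
Let $\g G$ be an almost split Kac-Moody group over a field $K$ with a nontrivial real valuation. Assume that $K$ is Henselian or, more generally, that (H) holds. There is a $G$-set $\I$ extending $\A$, covered by the apartments $g\A$, with the following properties.

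a) The stabilizer of $\A$ is $N$. For a root element $u$ one has $\A\cap u\A=D(u)$. The elements of $G'$ endow each apartment with a structure of apartment of type $\A$.

b) The intersection of two apartments $A$, $A'$ is enclosed, and some element of $G'$ maps $A$ onto $A'$ and fixes $A\cap A'$ pointwise.

c) A germ of a splayed chimney lies in a common apartment with any facet, and with any germ of a chimney.

In particular $\I$ is a thick ordered affine masure in the sense of \cite{Ro11}, on which $G$ acts strongly transitively. It is semi-discrete if $\omega$ is discrete.
\end{theo}

\begin{rema*}
When some Galois orbit in $I\setminus I_0$ does not belong to $J$, a smaller Tits cone is used in \cite{Ro17}. Each of its faces lies in one of ours, and each spherical face lies in a spherical one. So the theorem holds with that convention too.
\end{rema*}

\begin{proof}
First assume that the simple coroots are independent and $V_{00}=0$. Take for $\I$ the set defined in \ref{apart}. The group $G'$ is transitive on the apartments, since $G=G'Z$.

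For b), let $A=\A$ and $A'=g\A$ with $g\in G'$. With the notation of Proposition \ref{inter}, $A\cap A'=n\Omega$ is enclosed, and $gn^{-1}$ fixes it and maps $A$ onto $A'$.

For a), Proposition \ref{inter} shows that an element of $G'$ stabilizing $\A$ acts on it as an element of $N'$, hence of $W$. So the structure of the apartments is well defined. Suppose that $g$ fixes $\A$ pointwise, and write $g=u_1nu_2$ with $u_1,u_2\in U^+$ and $n\in N$. For $y$ deep in $C$ we have $y=\rho_+(gy)=ny$, so $n\in Z$. Thus $g\in ZU^+$. Likewise $g\in ZU^-$, so $g\in Z$. Hence the stabilizer of $\A$ is $N$. The equality $\A\cap u\A=D(u)$ follows from (R) and \ref{apart}.3.

Property c) follows from the proposition in \ref{chim}. Indeed, by b), an apartment that contains a filter of another apartment also contains its enclosure.

We now check the axioms of \cite{Ro11}. Axiom (MA1) is contained in a), and (MA3) in c). Axioms (MA2) and (MA4) require, for certain filters, that two apartments containing them be isomorphic by an isomorphism fixing their enclosure. By b), this holds for all filters, with isomorphisms induced by $G'$. This is also the strong transitivity. Axiom (MAO) says that certain segments do not depend on the apartment, and it follows from b). Along the wall of $D(u)$ there are three half-apartments, namely $D(u)$, its opposite, and the image of the latter under $u$. So $\I$ is thick. Semi-discreteness follows from \eqref{det}.

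In the general case, apply the above to the central extension of \ref{space}.3. The required apartment is the quotient of the new one by a subspace $V_{00}$ of $V_0$. The weights of $E_\mu$ lie in $\mu+Q$. So we may let $\xi\in V_0$ act on $\I$ by multiplying the seminorm on $E_\mu$ by $e^{-\mu(\xi)}$. This action commutes with $G$ and induces the translation by $\xi$ on each apartment. Apartments and half-apartments are thus stable under $V_{00}$. Hence a), b), c) and (R) pass to $\I/V_{00}$. The kernel of the central extension acts through $V_{00}$, so the original group acts on the quotient. (H\'ebert uses a similar quotient in the split case \cite{He26}.)
\end{proof}

\begin{prop}\label{uniq}
Let $\mathcal J$ be a $G$-set that extends $\A$ and satisfies (R) for some $\xi\in C$. The identity of $\A$ extends to a $G$-equivariant bijection $\I\to\mathcal J$.
\end{prop}

\begin{rema*}
Property (R) holds in every masure that extends $\A$ and on which $G$ acts by automorphisms. Indeed, let $u\in U^\pm$ and $uy\in\A$. By (MA4), some isomorphism $\A\to u\A$ fixes the enclosure of the point $uy$ and of the standard sector germ of the same sign. It coincides with $u$, because both fix a sector. So $\I$ is the only such masure. In particular it is the masure of \cite{Ro16} in the split case and that of \cite{Ro17} in the tame case.
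\end{rema*}

\begin{proof}
It suffices to show that, for $g\in G$ and $y,y'\in\A$, the relation $gy=y'$ holds in $\I$ if and only if it holds in $\mathcal J$. Write $g=unk$ with $u\in U^+$, $n\in N$ and $k\in U_{\{y\}}$. By (R), in both sets the relation means that $ny=y'$ and that $u$ fixes $y'$. The lemma in \ref{retr} expresses the last condition in terms of $\rho_-$. Lemma \ref{iwa} computes $\rho_-$ in the same way in both sets.
\end{proof}

Finally we show that (H) cannot be weakened. Without assuming it, consider an affine space $\A$ on whose direction the roots are linear forms, together with an affine action of $N$. We say that this action is \emph{compatible with $\omega$} if two conditions hold. For each root element $u\in U_a$, $m(u)$ is a reflection in a hyperplane $a+\varphi_a(u)=0$. Each $z\in Z$ acts by a translation $\nu(z)$ with $d_ja_j(\nu(z))=-\omega(\chi_j(z))$ for all $j$. The second condition is that of Theorem \ref{tits}, and the apartments of Theorem \ref{main} satisfy both.

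\begin{prop}\label{nec}
If an apartment compatible with $\omega$ is extended by some $G$-set, then (H) holds.
\end{prop}

\begin{proof}
Fix $j\in J$ and put $\g U=\g U_{a_j}$. As in \ref{apart}.3, the fixed set of a root element $u$ in $\A$ is exactly $D(u)$. So $\varphi_{a_j}(u\tilde u)\ge\min(\varphi_{a_j}(u),\varphi_{a_j}(\tilde u))$. Formula \eqref{det} remains valid, up to an additive constant in $\varphi_{a_j}$. Hence
\[
|\Delta_j(u\tilde u)|\le\max\bigl(|\Delta_j(u)|,|\Delta_j(\tilde u)|\bigr)
\]
on $\g U(K)$. Since $\g U$ is an affine space and $K$ is dense in $K^h$, the same holds on $\g U(K^h)$. The zeros of $\Delta_j$ in $\g U(K^h)$ therefore form a subgroup $R$, normalized by $\g Z(K^h)$.

Suppose that $\g H_j$ has rank at least two over $K^h$. Choose simple $K^h$-roots of $\g H_j$ compatible with its standard parabolic subgroup. Let $b$ be one of them that is not a root of $\g Z$. The $K^h$-roots of $\g U$ span the space of roots, because $\g H_j$ is $K$-simple. So one of them, say $c$, is not proportional to $b$. The root group $\g U_b$ maps the root space of $-c$ into a sum of negative root spaces. Hence $\Delta_j$ vanishes on $\g U_b$, and $\g U_b(K^h)\subset R$.

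The Zariski closure of $R$ is normalized by $\g Z$ and contains all these groups $\g U_b$. Together with $\g Z$ they generate $\g Z\g U$, so this closure is $\g U$. This contradicts $\Delta_j(u_j)\ne0$.
\end{proof}

\section{Appendix: a valuated root datum without masure}\label{s5}

The proof of Theorem \ref{main} uses that matrix coefficients are polynomial. We show that the axioms of a valuated root datum alone are not sufficient. The group below is obtained by the free construction of Moufang twin trees due to Tits (see \cite{RR06}), in which we alter the action of the torus.

\subsection{The group}\label{group}

1) Let $K=\R(\!(\varpi)\!)$. For $r\in K^*$, let $c(r)$ be the coefficient of $\varpi$ in the logarithmic derivative $r'/r$, and put $\chi(r)=r^2e^{c(r)}$. This is an endomorphism of $K^*$ with $\omega\circ\chi=2\omega$.

Let $T=K^*\times K^*$, with inclusions $\tau_1,\tau_2:K^*\to T$. Define two characters
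\[
\alpha_1(r,s)=r^2\chi(s)^{-1},\qquad\alpha_2(r,s)=s^2\chi(r)^{-1}.
\]
The involutions $s_i(t)=t\,\tau_i(\alpha_i(t))^{-1}$ define an action of the infinite dihedral group $W^v$ on $T$.

Let $\Phi$ be the real root system of the matrix $\bigl(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\bigr)$, with simple roots also written $\alpha_1,\alpha_2$. Put $\gamma=\alpha_1+\alpha_2$ and $\Phi_i=\alpha_i+\Z_{\ge0}\gamma$, so that $\Phi^+=\Phi_1\sqcup\Phi_2$. Each root is uniquely of the form $\beta=\sigma\alpha_i$ with $\sigma\in W^v$. It defines the character $\beta(t)=\alpha_i(\sigma^{-1}t)$ of $T$.

Let $X_i=\bigoplus_{\beta\in\Phi_i}U_\beta$, where $U_\beta=\{x_\beta(r)\mid r\in K\}$ is a copy of $K$ on which $T$ acts by $\beta$. Put $B=T\ltimes(X_1*X_2)$.

\medskip
2) Let $M_1=SL_2(K)\rtimes\tau_2(K^*)$, where $\tau_2(s)$ acts as conjugation by $\mathrm{diag}(\chi(s)^{-1},1)$. We identify $\tau_1(r)$ with $\mathrm{diag}(r,r^{-1})$ and $U_{\pm\alpha_1}$ with the triangular unipotent subgroups. Let $\tilde s_1$ be the standard Weyl element.

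The group $TU_{-\alpha_1}$ acts on $X_2$ through $T$. By induction, $M_1$ acts on a free product of copies of $X_2$ indexed by $M_1/TU_{-\alpha_1}$. Let $P_1$ be the resulting semidirect product. The group $U_{\alpha_1}$ centralizes the copy $\tilde s_1X_2\tilde s_1^{-1}$ and permutes the other copies simply transitively. So the inverse image of $TU_{\alpha_1}$ in $P_1$ is
\[
T\ltimes\bigl((U_{\alpha_1}\times\tilde s_1X_2\tilde s_1^{-1})*X_2\bigr).
\]
Since $s_1\Phi_2=\Phi_1\setminus\{\alpha_1\}$, we may identify this group with $B$ by setting $\tilde s_1x_\beta(r)\tilde s_1^{-1}=x_{s_1\beta}(r)$ for $\beta\in\Phi_2$. Define $P_2$ symmetrically, and let $G=P_1*_BP_2$.

\medskip
3) The subgroup $N=\langle T,\tilde s_1,\tilde s_2\rangle$ satisfies $N/T=W^v$. Conjugating the $U_{\alpha_i}$ by $N$ defines root groups $U_\beta\simeq K$ for all $\beta\in\Phi$. They agree with the previous ones. A prenilpotent pair of roots lies in $\alpha_1+\Z\gamma$ or in $\alpha_2+\Z\gamma$. It is thus conjugate to a pair in some $\Phi_i$, and the two root groups commute.

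The elements $m(u)$ exist in the groups $M_i$, and $U_{-\alpha_i}\not\subset B$. So we have an RGD system, and $B\cap U^-=\{1\}$ by \cite[8.6, 8.7]{AB08}. Hence $(G,(U_\beta)_{\beta\in\Phi},T)$ is a generating root datum of type $\Phi$.

\medskip
4) Let $\A$ be the plane with coordinates $\alpha_1,\alpha_2$. Let $\tilde s_i$ act linearly, and let $t\in T$ act by the translation $\nu(t)$ with $\alpha_i(\nu(t))=-\omega(\alpha_i(t))$. Since $\omega\circ\chi=2\omega$, the map $\nu$ is the same as for the affine Kac-Moody group, which corresponds to $\chi(r)=r^2$. So this defines an action of $N$, and $\varphi_\beta(x_\beta(r))=\omega(r)$ is a valuation of the root datum, with apartment $\A$. The commutator axiom holds trivially.

\begin{prop}\label{counter}
No $G$-set extends $\A$. In particular this valuated root datum has no masure, and no good family of parahoric subgroups in the sense of \cite{Ch09}.
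\end{prop}

\begin{proof}
A masure or a good family would provide such a set, so suppose that one exists. Let $y\in\A$ be given by $\alpha_1(y)=0$ and $\alpha_2(y)=-1$, and let $u=x_{\alpha_2}(1)$. We show that $h=\tau_1(1+\varpi^2)$ fixes both $y$ and $uy$. With $\varepsilon=\varpi^2$, we have
\[
\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}
=\begin{pmatrix}1&0\\(1+\varepsilon)^{-1}&1\end{pmatrix}h\begin{pmatrix}1&\varepsilon(1+\varepsilon)^{-1}\\0&1\end{pmatrix}.
\]
So $h$ is a product of elements of $U_{-\alpha_1}$ of valuation $0$ and elements of $U_{\alpha_1}$ of valuation $2$. All of them fix $y$.

The elements of $U_{-\alpha_1}$ commute with $u$, so those of the first kind fix $uy$. Next, write $m(u)=u'uu''$. The element $u''$ fixes $y$, so $uy=u'^{-1}s_2y$. Since $\alpha_1(s_2y)=-2$, the elements of the second kind fix $s_2y$. They commute with $u'\in U_{-\alpha_2}$, so they fix $uy$ as well.

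It follows that $u^{-1}huh^{-1}=x_{\alpha_2}(\alpha_2(h)-1)$ fixes $y$. But $\alpha_2(h)=e^{-2}(1+\varpi^2)^{-2}$, so $\alpha_2(h)-1$ has valuation $0$. The half-apartment of this root element is $\{\alpha_2\ge0\}$, which does not contain $y$. By the argument of \ref{apart}.3, the reflection $s_2$ would then fix $y$, which is false.
\end{proof}

\end{document}
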